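\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Coanalytic mad families as recursive preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of T\"ornquist's theorem that a $\Sigma^1_2$ mad
family yields a $\Pi^1_1$ mad family. The new family is the preimage of a
$\Pi^1_1$ graph under one fixed recursive two-to-one map.
\end{abstract}
\maketitle

The theorem below is due to T\"ornquist \cite{T}. It answered a question of
Brendle and gave a new route to Miller's $\Pi^1_1$ mad family in $L$
\cite{Mi}. T\"ornquist selects a witness for each member of the given family by
uniformization, and codes member and witness into two subsets of
$3\times\omega$. He then checks maximality by cases on the three columns, and
computes the complexity by the Spector--Gandy theorem. The recent version of
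Fischer, Khomskii, Li and Millhouse \cite[\S3.2]{FKLM} keeps this coding and
treats the boldface complexity by the Lusin--Suslin theorem.

We keep T\"ornquist's first step, and his idea of replacing each member by two
sets. We also borrow the use of complementary parities from Millhouse and
Schembecker \cite[Theorem~1]{MS}, who code a function $f$ in a Van Douwen
family and its witness $c\in2^\omega$ by the two functions $2f+c$ and $2f+1-c$.
Here we apply this device to increasing enumerations, and read all parities
relative to the first term. One decoding map then replaces the two coding maps,
and the new family is $\Pi^1_1$ by its definition. The columns and their case
analysis disappear, and no theorem about images of $\Pi^1_1$ sets is needed.

Mad families are understood to be infinite. We identify an infinite subset of
$\omega$ with its increasing enumeration $x=(x_n)\in\omega^\omega$; this
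identification is recursive in both directions, so it does not affect
complexity. The only theorem we quote is Novikov--Kond\^o--Addison
uniformization \cite[4E.4]{Mo}: every $\Pi^1_1(a)$ subset of
$\omega^\omega\times2^\omega$ contains a $\Pi^1_1(a)$ set which has the same
projection to $\omega^\omega$ and is the graph of a partial function.

\begin{theorem}[T\"ornquist]
For every real $a$, the existence of a $\Sigma^1_2(a)$ mad family implies the
existence of a $\Pi^1_1(a)$ mad family.
\end{theorem}

\begin{proof}
Let $\mathcal A$ be a $\Sigma^1_2(a)$ mad family. It is the projection of a
$\Pi^1_1(a)$ subset of $\omega^\omega\times2^\omega$, so uniformization gives a
function $f\colon\mathcal A\to2^\omega$ whose graph $F$ is $\Pi^1_1(a)$. Define
$\Phi\colon\omega^\omega\to\omega^\omega\times2^\omega$ by $\Phi(z)=(x,y)$,
where
\[
x_n=\lfloor z_n/2\rfloor,\qquad y_n=(z_0+z_{n+1})\bmod 2.
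\]
Since $\Phi$ is recursive, $\mathcal B=\Phi^{-1}(F)$ is $\Pi^1_1(a)$. We show
that it is mad.

Fix $x\in\mathcal A$ and solve $\Phi(z)=(x,f(x))$. Each $z_n$ must be $2x_n$ or
$2x_n+1$. Either choice is allowed for $z_0$, after which $f(x)$ dictates all
the other choices, and reversing the first choice reverses them all. So there
are exactly two solutions. Both are strictly increasing, since $x$ is, and as
sets they partition
\[
\hat x=\{2k,\,2k+1:k\in x\}.
\]
Thus $\mathcal B$ consists of two complementary infinite halves of $\hat x$ for
each $x\in\mathcal A$.

The sets $\hat x$ are pairwise almost disjoint, so $\mathcal B$ is an infinite
almost disjoint family. If $w\subseteq\omega$ is infinite, then
$\{\lfloor m/2\rfloor:m\in w\}$ is infinite, and so meets some
$x\in\mathcal A$ in an infinite set. Hence $w$ has infinite intersection with
$\hat x$, and therefore with one of its two halves.
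\end{proof}

\begin{remark}
The map $\Phi$ depends on neither $\mathcal A$ nor $a$, and $\Phi^{-1}(F)$ is
mad whenever $F$ is the graph of a function from a mad family to $2^\omega$.
So if such a graph is $\Pi^1_n(a)$, we get a $\Pi^1_n(a)$ mad family of the same
size. This also gives the extension to higher projective levels in
\cite[\S3.2]{FKLM}, where the existence of such a graph comes from the
hypothesis of Functional Projection.
\end{remark}

\begin{remark}
An argument by preimages under a fixed map can dispense with neither the unique
witnesses nor the two halves. Let $\mathcal A$ be mad, and let $\Psi$ be any
partial map from $[\omega]^\omega$ to $\omega^\omega\times2^\omega$ such that
$\Psi^{-1}(F)$ is mad for the graph $F$ of every function
$\mathcal A\to2^\omega$.

First, two disjoint such graphs have disjoint mad preimages. Their union still
projects onto $\mathcal A$, but its preimage is not almost disjoint.

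Second, $\Psi$ is not injective. Suppose it were. Fix $F$ and
$z\in\Psi^{-1}(F)$, and let $x$ be the first coordinate of $\Psi(z)$. Changing
the value of $F$ at $x$ to $y$ replaces $z$ by a single set $z^y$ with
$\Psi(z^y)=(x,y)$, and leaves the rest of the family unchanged. As both
families are mad, $z^y\setminus z$ and $z\setminus z^y$ are finite. But the
sets $z^y$, for $y\in2^\omega$, are distinct, and $z$ has only countably many
finite modifications.
\end{remark}

\end{document}
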